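\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tK}{\tilde K}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\tph}{\tilde\phi}
\newcommand{\tga}{\tilde\gamma}
\newcommand{\isom}{\xrightarrow{\sim}}
\title[Homomorphisms between Galois groups of function fields]
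{A short proof of the Sa\"\i di--Tamagawa theorems on the birational
Hom-form in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sa\"\i di and Tamagawa showed that an open homomorphism between Galois
groups of global function fields comes from a field embedding if it is
rigid, or if it is proper and inertia-rigid. We give a short proof of
both results, for absolute Galois groups and for their geometrically
prime-to-$p$ quotients. It uses neither class field theory nor any
earlier anabelian theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Grothendieck's birational anabelian conjecture, an infinite
finitely generated field is determined, up to purely inseparable
extensions, by its absolute Galois group. The \emph{Isom-form} of the
conjecture says that isomorphisms between such groups come from
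isomorphisms of fields. The \emph{Hom-form} says that open homomorphisms
come from embeddings.

The Isom-form is a theorem of Neukirch and Uchida for global fields
([Neukirch], [Uchida1], [Uchida2]), and of Pop in higher dimension (see
[Szamuely]). A prime-to-characteristic version for global function
fields is proved in [ST1]. As for the Hom-form, Mochizuki proved a
relative version over sub-$p$-adic fields ([Mochizuki1]). For number
fields, Hoshi treated homomorphisms compatible with the cyclotomic
characters ([Hoshi]), and the recent preprint [OpenAI] removes that
condition (see also [Mao]). For global function fields, Sa\"\i di and
Tamagawa proved the Hom-form under hypotheses on the images of
decomposition groups ([ST2]). The purpose of this paper is to simplify
their proof, which is the only one known to us.

For $i=1,2$, let $K_i$ be the function field of a smooth, proper,
geometrically connected curve $X_i$ over a finite field $k_i$ of
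characteristic $p_i$. We treat two cases together. In the
\emph{profinite case}, $\tK_i$ is a separable closure of $K_i$ for both
$i$. In the \emph{prime-to-characteristic case}, $\tK_i$ is the maximal
pro-prime-to-$p_i$ Galois extension of $K_i\bar k_i$ for both $i$. Put
$\fG_i=\Gal(\tK_i/K_i)$. An embedding $\gamma:K_2\to K_1$ extends to an
embedding $\tga:\tK_2\to\tK_1$, uniquely up to $\fG_2$, and the rule
\begin{equation}\label{compat}
g\circ\tga=\tga\circ\sigma(g)\qquad(g\in\fG_1)
\end{equation}
defines a homomorphism $\sigma:\fG_1\to\fG_2$. Its class modulo
$\Inn(\fG_2)$ depends only on $\gamma$.

An open homomorphism $\fG_1\to\fG_2$ is \emph{rigid} if, after passing
to open subgroups, it maps decomposition groups onto decomposition
groups. An embedding $\gamma$ is \emph{admissible} if $\tga$ is an
isomorphism. The first result of [ST2] reads as follows (cf.\
Theorem~\ref{rigid}).

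\begin{thmA}
The assignment $\gamma\mapsto\sigma$ is a bijection from admissible
embeddings to conjugacy classes of rigid homomorphisms:
\[
\Hom(K_2,K_1)^{\rm adm}\isom\Hom(\fG_1,\fG_2)^{\rm rig}/\Inn(\fG_2).
\]
\end{thmA}

An open homomorphism is \emph{proper} if it maps decomposition groups
onto open subgroups of decomposition groups, and the resulting map on
closed points has finite fibres. It is \emph{inertia-rigid} if its
effects on the tame inertia groups are positive integer multiples of one
identification of the roots of unity. The second and more general result
of [ST2] is the following (cf.\ Theorem~\ref{proper}).

\begin{thmB}
The assignment $\gamma\mapsto\sigma$ is a bijection from separable
embeddings to conjugacy classes of proper, inertia-rigid homomorphisms:
\[
\Hom(K_2,K_1)^{\rm sep}\isom
\Hom(\fG_1,\fG_2)^{\rm pr,inrig}/\Inn(\fG_2).
\]
\end{thmB}

For Theorem B we keep the outline of [ST2]: pull back Kummer classes,
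obtain a multiplicative map $\iota$ on functions, and prove that $\iota$
is additive. This use of Kummer classes appears earlier in [Mochizuki2]
and [ST1], and the recovery of addition from orders and values of
functions goes back to [Uchida2]. The simplification comes from three
changes.

First, in [ST2, Lemma 4.13] the pulled-back classes are shown to be
functions by comparing Chern classes, through Mochizuki's cuspidally
central quotients, with a further argument in genus $0$. No comparison
is needed. By the finiteness of the class number, \emph{every} Kummer
class whose valuations form an ordinary divisor is a $p$-power root of a
function (Lemma~\ref{divisor}).

Second, additivity is proved in [ST2] by applying the pigeonhole
principle to translates of a function with a single pole. This requires
a constant $\Z_l$-extension and a bound on the $p$-torsion of the
Jacobian in that tower. We observe instead that $\iota(f)$ and
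$\iota(f+1)$ have the same fibres. On the curve which they generate,
each therefore has one zero and one pole, and $\iota(f+1)=\iota(f)+1$
follows at once (Proposition~\ref{add}). Functions with the same fibres
are compared, for another purpose, in [AS, \S3.3].

Third, Theorem A is proved in [ST2] by reducing it to the Isom-forms of
[Uchida2] and [ST1] and then patching. We deduce it from Theorem B, in
the direction indicated in [ST2, Remark 4.9(i)], so the Isom-form is not
used. The comparison of Frobenius modules in this step is taken from
[ST2, Lemma 3.8], but an Euler product replaces the analysis of
eigenvalues, and Kummer classes replace the weight argument of [ST2,
Lemma 2.9]. Our proofs that $p_1=p_2$ and that $\tga$ is unique are
adapted from [ST2].

No result of [ST2] is assumed. Besides elementary facts about curves,
the proof of Theorem B uses Kummer theory, the structure of tame local
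Galois groups ([Serre, Chapter IV]), the finiteness of the group of
divisor classes of degree $0$, and Chebotarev's theorem in the form that
decomposition groups topologically generate the Galois group ([Rosen,
Chapters 5 and 9]). Theorem A needs two more classical facts, stated in
\S4.

In \S1 we prove two lemmas on Kummer classes, and in \S2 we pull these
classes back along a homomorphism. Theorem B is proved in \S3 and
Theorem A in \S4. The additivity statement used in \S3 is proved in \S5,
which relies only on the notation of \S1.1.

\section{Generalities on Kummer classes of functions}

\subsection{Notation}
In this section we omit the index $i$. Homomorphisms and cohomology of
profinite groups are continuous. The letter $n$ runs over the positive
integers prime to $p$. Put
\[
\Lambda=\varprojlim_n\Z/n\Z,\qquad M=\varprojlim_n\mu_n(\bar k).
\]
We write the free rank one $\Lambda$-module $M$ additively. The ring
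$\Lambda$ is torsion-free, hence flat over $\Z$, and
$\Q\cap\Lambda=\Z[1/p]$ in $\Lambda\otimes\Q$. The group $\fG$ acts on
$M$ by the cyclotomic character $\chi:\fG\to\Lambda^\times$. Since
$\bar k^\times$ consists of roots of unity, the kernel of $\chi$ is
$\bar\fG=\Gal(\tK/K\bar k)$.

The field $\tK$ has no nontrivial Galois extension of degree prime to
$p$, so it contains all $n$-th roots of its elements. Moreover
$\tilde L=\tK$ for each finite extension $L$ of $K$ in $\tK$. Thus open
subgroups of $\fG$ are groups of the same kind as $\fG$.

Let $\Omega$ be the perfect closure of $\tK$. We call its elements
functions, and those of $\bar k$ constants. The nonzero constants form
the torsion subgroup of $\Omega^\times$. Let $\Sigma$ be the set of
closed points of $X$, and $\tS$ the set of places of $\tK$, or
equivalently of $\Omega$. For $x\in\tS$ and $f\in\Omega^\times$ we have
a value $f(x)\in\bar k\cup\{\infty\}$ and a valuation $v_x(f)\in\Q$,
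normalized by $v_x(K^\times)=\Z$.

Let $\fI_x\subset\fD_x\subset\fG$ be the inertia and decomposition
groups of $x\in\tS$. If $\pi\in K$ is a uniformizer at $x$, the tame
character
\[
t_x:\fI_x\to M,\qquad g\mapsto\bigl(g(\pi^{1/n})/\pi^{1/n}\bigr)_n,
\]
is independent of $\pi$, is surjective, and has pro-$p$ kernel. The tame
quotient $\fD_x/\ker t_x$ is $M\rtimes\hat\Z$, where $1\in\hat\Z$ acts
as multiplication by the order $q_x$ of the residue field of $K$ at $x$.
This action of $\hat\Z$ is faithful, and $\fD_x$ acts on $M$ by
conjugation through $\chi$. In the profinite case, $\fD_x$ is the
absolute Galois group of the completion $K_x$. In the
prime-to-characteristic case, $\ker t_x$ is trivial.

\subsection{Kummer classes}
For an open subgroup $\fH=\Gal(\tK/L)$, Kummer theory gives
$H^1(\fH,M)=\varprojlim_nL^\times/(L^\times)^n$. The group $L^\times$
injects into this, being the product of a free abelian group and a
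finite group of order prime to $p$. Put
\[
\cH=\varinjlim_{\fH\text{ open}}H^1(\fH,M).
\]
This is a $\Lambda$-module, so $p$ is invertible on it. The injection of
$\tK^\times$ therefore extends to a $\fG$-equivariant injective
homomorphism
\[
\Omega^\times=\tK^\times\otimes\Z[1/p]\hookrightarrow\cH,
\qquad f\mapsto[f].
\]

On a small open subgroup of $\fI_x$, a class $c\in\cH$ restricts to a
homomorphism into $M$. This homomorphism factors through $t_x$, so it
equals $v_x(c)\,t_x$ for a unique $v_x(c)\in\Lambda\otimes\Q$. The map
$v_x$ is $\Lambda$-linear, and $v_x([f])=v_x(f)$. On $H^1(\fG,M)$ it is
the limit of the valuation maps $K^\times/(K^\times)^n\to\Z/n\Z$; there
it depends only on the point of $\Sigma$ below $x$. Replacing $K$ by a
finite extension multiplies $v_x$ by a ramification index.

\begin{lemma}\label{value}
Let $x,x'\in\tS$ and $f\in\Omega^\times$.

{\rm(i)} We have $f(x)=1$ if and only if $[f]$ vanishes on some open
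subgroup of $\fD_x$.

{\rm(ii)} If $\fD_x\subset\fD_{x'}$, then $x=x'$. In particular, at
least two places of $\tK$ lie above each point of $\Sigma$.
\end{lemma}

\begin{proof}
(i) After taking a $p$-power we may assume $f\in\tK$. Let $L\subset\tK$
be any finite extension of $K$ containing $f$. The Kummer class of $f$
vanishes on $\fD_x\cap\Gal(\tK/L)$ exactly when $f$ is an $n$-th power
in $L_x$ for every $n$. By Hensel's lemma and the finiteness of the
residue field, this means that $f$ is a principal unit.

(ii) If $x\ne x'$, weak approximation gives $f\in\tK$ with $f(x)=0$ and
$f(x')=1$. By (i), this excludes $\fD_x\subset\fD_{x'}$. It follows that
no decomposition group is all of $\fG$, which is the last assertion.
\end{proof}

\begin{lemma}\label{divisor}
Let $c\in\cH$. Assume that the places $x$ with $v_x(c)\ne0$ lie above a
finite subset $S$ of $\Sigma$.

{\rm(i)} If $c$ comes from $H^1(\fG,M)$, then
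$\sum_{x\in\Sigma}\deg(x)\,v_x(c)=0$.

{\rm(ii)} If $v_x(c)\in\Q$ for all $x\in\tS$, then $c=[f]$ for some
$f\in\Omega^\times$.
\end{lemma}

\begin{proof}
In (ii) we may replace $K$ by a finite extension, so let
$c\in H^1(\fG,M)$ in both parts. Since $\Pic X$ is finitely generated,
we may enlarge $S$ so that it generates $\Pic X$. The group $U$ of
$S$-units then lies in an exact sequence of finitely generated groups
\[
1\to k^\times\to U\xrightarrow{\dv}\Z^S\to\Pic X\to0,
\]
which stays exact after tensoring with $\Lambda$.

Modulo $n$-th powers, $c$ is represented by a function whose divisor
away from $S$ has the form $nE$. As $E$ is linearly equivalent to a
divisor supported on $S$, the representative can be chosen in $U$. Since
$U\cap(K^\times)^n=U^n$, we get
$c\in\varprojlim U/U^n=U\otimes\Lambda$. Principal divisors have degree
$0$, so (i) follows.

In (ii), the coefficients of $\dv c$ lie in $\Q\cap\Lambda=\Z[1/p]$. We
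are free to multiply $c$ by a power of $p$, because $\Omega$ is perfect.
So assume $\dv c\in\Z^S$. The class of this divisor dies in
$\Pic X\otimes\Lambda$, and hence has $p$-power order in $\Pic X$.
Multiplying again, we may assume $\dv c=\dv u$ with $u\in U$. Then
$c-[u]$ lies in $k^\times\otimes\Lambda=k^\times$.
\end{proof}

\section{Basic properties of well-behaved homomorphisms}

We restore the index $i$ on the objects of \S1, and let
$\sigma:\fG_1\to\fG_2$ be an open homomorphism.

\subsection{Decomposition groups}

\begin{lemma}\label{local}
Let $x\in\tS_1$ and $y\in\tS_2$, and suppose that $\sigma(\fD_x)$ is an
open subgroup of $\fD_y$.

{\rm(i)} We have $p_1=p_2$ and $\sigma(\fI_x)\subset\fI_y$, and
$\chi_2\circ\sigma=\chi_1$ on $\fD_x$.

{\rm(ii)} If $\sigma(\fD_x)=\fD_y$, then $q_x=q_y$, and $\sigma$ induces
an isomorphism between the tame inertia groups.
\end{lemma}

\begin{proof}
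The lemma concerns only the local groups, and $\sigma(\fD_x)$ is the
decomposition group of $y$ over a finite extension of $K_2$. So we may
assume that $\fD_x\to\fD_y$ is surjective.

Let $l$ be a prime. In the profinite case, $\Hom(\fD_x,\Z/l\Z)$ is
infinite for $l=p_1$, by Artin--Schreier theory. It is finite for
$l\ne p_1$, since the tame quotient has two topological generators. In
the prime-to-characteristic case, the $l$-Sylow subgroups of $\fD_x$ are
procyclic exactly when $l=p_1$. The same statements hold for $\fD_y$ and
$p_2$. Taking $l=p_2$ in the first case and $l=p_1$ in the second, we
see that surjectivity forces $p_1=p_2$. Call this prime $p$.

Let $T_i=M_i\rtimes\hat\Z$ be the two tame quotients. A normal pro-$p$
subgroup of $T_2$ meets $M_2$ trivially, so it centralizes $M_2$. As
$M_2$ is its own centralizer, such a subgroup is trivial. Hence $\sigma$
induces a surjection $T_1\to T_2$. We have
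$T_1^{\rm ab}\simeq\Z/(q_x-1)\Z\times\hat\Z$, and $M_1$ is the inverse
image of its torsion subgroup; likewise for $T_2$. So $M_1$ maps into
$M_2$. The induced surjection $\hat\Z\to\hat\Z$ is bijective. Therefore
$M_1\to M_2$ is surjective, and then bijective, both groups being
isomorphic to $\Lambda$. Thus $T_1\isom T_2$. Comparing abelianizations
gives $q_x=q_y$, and comparing the conjugation actions on $M_1$ and
$M_2$ gives $\chi_2\circ\sigma=\chi_1$.
\end{proof}

\subsection{Pull-back of Kummer classes}

\begin{definition}
The open homomorphism $\sigma$ is \emph{well-behaved}, with respect to a
map $\tph:\tS_1\to\tS_2$, if $\sigma(\fD_x)$ is an open subgroup of
$\fD_{\tph(x)}$ for every $x\in\tS_1$.
\end{definition}

Suppose that $\sigma$ is well-behaved, and put $p=p_1=p_2$. By
Lemma~\ref{local} and Chebotarev's theorem, $\chi_2\circ\sigma=\chi_1$
on all of $\fG_1$. Hence any $\Lambda$-isomorphism $\tau:M_1\isom M_2$
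is equivariant with respect to $\sigma$. Choose one. For $x\in\tS_1$,
the map $t_{\tph(x)}\circ\sigma$ on $\fI_x$ factors through $t_x$, so
there is a unique $e_x\in\Lambda$ with
\begin{equation}\label{ex}
t_{\tph(x)}\circ\sigma=e_x\,\tau\circ t_x\quad\text{on }\fI_x .
\end{equation}
The rule $c\mapsto\tau^{-1}\circ c\circ\sigma$ on cocycles defines a
homomorphism $\theta:\cH_2\to\cH_1$, which carries $H^1(\fG_2,M_2)$ into
$H^1(\fG_1,M_1)$.

\begin{lemma}\label{theta}
The map $\theta$ is injective. For $c\in\cH_2$, $g\in\fG_1$ and
$x\in\tS_1$,
\[
\theta(\sigma(g)c)=g\,\theta(c),\qquad
v_x(\theta c)=e_x\,v_{\tph(x)}(c).
\]
\end{lemma}

\begin{proof}
If $\tau^{-1}\circ c\circ\sigma$ is a coboundary on an open subgroup
$\fH$, then $c$ is a coboundary on $\sigma(\fH)$, which is open. This
proves injectivity. The first formula follows from the equivariance of
$\tau$, and the second from \eqref{ex}.
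\end{proof}

\subsection{Uniqueness of embeddings}
An embedding of fields is \emph{separable} if the target is separable
over the image. If $\tga:\tK_2\to\tK_1$ extends $\gamma:K_2\to K_1$,
then one is separable if and only if the other is.

\begin{lemma}\label{unique}
Let $\alpha,\beta:\tK_2\to\tK_1$ be separable embeddings, each of which
satisfies \eqref{compat} for all $g$ in some open subgroup of $\fG_1$.
Then $\alpha=\beta$.
\end{lemma}

\begin{proof}
The two embeddings induce isomorphisms $\alpha_M,\beta_M:M_2\to M_1$,
and $\beta_M=u\,\alpha_M$ for some $u\in\Lambda^\times$. Let $c$ be a
Kummer cocycle of $f\in\tK_2^\times$. By \eqref{compat}, the classes
$[\alpha f]$ and $[\beta f]$ are represented on an open subgroup by
$\alpha_M\circ c\circ\sigma$ and $\beta_M\circ c\circ\sigma$. Hence
$[\beta f]=u[\alpha f]$ for all $f$.

Take $f$ nonconstant and apply $v_x$ at a zero $x$ of $\alpha f$. This
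shows that $u\in\Q\cap\Lambda^\times$, so $u=\pm p^m$ with $m\in\Z$.
Thus $\beta f=(\alpha f)^{\pm p^m}$ for all $f$. With the minus sign,
the additivity of $\beta$ would give $(f+1)^{-1}=f^{-1}+1$ for
nonconstant $f$, which is absurd. If $m\ne0$, one of the embeddings
would have its image in $\tK_1^{\,p}$, contrary to separability. So
$u=1$.
\end{proof}

\section{Proper homomorphisms and separable embeddings}

\begin{definition}[{[ST2, Definitions 4.3 and 4.5]}]
Let $\sigma$ be well-behaved with respect to $\tph$. It is \emph{proper}
if $\tph$ is equivariant with respect to $\sigma$ and the induced map
$\phi:\Sigma_1\to\Sigma_2$ has finite fibres. It is \emph{inertia-rigid}
if $\tau$ can be chosen so that every $e_x$ in \eqref{ex} is a positive
integer.
\end{definition}

\begin{theorem}\label{proper}
{\rm(i)} A separable embedding $K_2\to K_1$ induces a proper,
inertia-rigid homomorphism.

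{\rm(ii)} If $\sigma:\fG_1\to\fG_2$ is proper and inertia-rigid, exactly
one separable embedding $\tga:\tK_2\to\tK_1$ satisfies \eqref{compat}.
It maps $K_2$ into $K_1$, and $\tph$ is the restriction of places along
$\tga$.
\end{theorem}

This implies Theorem B, because composing $\tga$ with an element of
$\fG_2$ amounts to conjugating $\sigma$.

\begin{proof}
(i) Regard $\tK_2$ as a subfield of $\tK_1$, so that $\sigma$ is the
restriction of automorphisms. Let $\tph$ be the restriction of places,
and $\tau$ the identity. The extension $K_1/K_2$ and its completions are
finite. Hence $\sigma$ is open and well-behaved, and $\phi$ has finite
fibres. By the definition of the tame character, $e_x$ is the
ramification index of $K_1/K_2$ at $x$.

(ii) Uniqueness is Lemma~\ref{unique}. For existence, choose $\tau$ so
that all $e_x$ are positive integers.

\emph{Step 1: the multiplicative map.} Let $f\in\tK_2^\times$. By
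Lemma~\ref{theta}, the valuations $v_x(\theta[f])=e_xv_{\tph(x)}(f)$ are
rational. Since $\phi$ has finite fibres, they vanish except above
finitely many points of $\Sigma_1$. By Lemma~\ref{divisor}(ii), there is
a unique $\iota(f)\in\Omega_1^\times$ with $\theta[f]=[\iota(f)]$. Thus
we have an injective homomorphism
$\iota:\tK_2^\times\to\Omega_1^\times$ such that
\begin{equation}\label{iota}
g\circ\iota=\iota\circ\sigma(g),\qquad
v_x(\iota(f))=e_x\,v_{\tph(x)}(f).
\end{equation}
It preserves torsion, so it maps constants to constants. Put
$\iota(0)=0$ and $\iota(\infty)=\infty$.

\emph{Step 2: values.} We claim that
\begin{equation}\label{values}
\iota(f)(x)=\iota\bigl(f(\tph(x))\bigr)
\qquad(f\in\tK_2^\times,\ x\in\tS_1).
\end{equation}
Put $a=f(\tph(x))$. If $a$ is $0$ or $\infty$, the claim follows from
\eqref{iota}, as $e_x>0$. Otherwise $[f/a]$ vanishes on an open subgroup
of $\fD_{\tph(x)}$, by Lemma~\ref{value}(i). Its pull-back
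$[\iota(f)/\iota(a)]$ then vanishes on an open subgroup of $\fD_x$, and
the same lemma gives $\iota(f)(x)=\iota(a)$.

By \eqref{values} and Proposition~\ref{add} below,
$\iota:\tK_2\to\Omega_1$ is an embedding of fields.

\emph{Step 3: the Frobenius twist.} By \eqref{iota}, the field
$\iota(K_2)$ is fixed by $\fG_1$, so it lies in the perfect closure of
$K_1$. It is finitely generated and contains a nonconstant function.
Hence there is a least $m\in\Z$ with $\iota(K_2)^{p^m}\subset K_1$. Put
$\tga(f)=\iota(f)^{p^m}$. By minimality, $\tga(K_2)$ contains an element
$z$ of $K_1\smallsetminus K_1^p$. For such an element $K_1/\mathbb F_p(z)$
is separable ([Stichtenoth, \S3.10]), so $K_1/\tga(K_2)$ is separable.

The elements of $\tga(\tK_2)$ are separable over $K_1$ and belong to
$\Omega_1$, so they lie in $\tK_1$. Finally, \eqref{iota} gives both
\eqref{compat} and the assertion about $\tph$.
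\end{proof}

\section{Rigid homomorphisms and admissible embeddings}

\begin{definition}[{[ST2, Definitions 3.1 and 3.3]}]
An open homomorphism $\sigma:\fG_1\to\fG_2$ is \emph{strictly rigid} if
there is a map $\tph:\tS_1\to\tS_2$ with $\sigma(\fD_x)=\fD_{\tph(x)}$
for all $x$. It is \emph{rigid} if it restricts to a strictly rigid
homomorphism $\fH_1\to\fH_2$ between open subgroups. An embedding
$K_2\to K_1$ is \emph{admissible} if it extends to an isomorphism
$\tK_2\isom\tK_1$, or equivalently if $K_1/K_2$ is isomorphic to a
subextension of $\tK_2/K_2$.
\end{definition}

\begin{theorem}\label{rigid}
{\rm(i)} An admissible embedding $K_2\to K_1$ induces a rigid
homomorphism.

{\rm(ii)} If $\sigma:\fG_1\to\fG_2$ is rigid, exactly one isomorphism
$\tga:\tK_2\isom\tK_1$ satisfies \eqref{compat}. It restricts to an
admissible embedding $K_2\to K_1$.
\end{theorem}

As in \S3, this implies Theorem A. We use two facts about a smooth,
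proper, geometrically connected curve $X$ over $\mathbb F_q$. The first
is F.~K.~Schmidt's theorem that the degrees of its closed points have
greatest common divisor $1$ ([Stichtenoth, \S5.1]). The second is Weil's
formula
\begin{equation}\label{zeta}
\prod_{x\in\Sigma}(1-T^{\deg x})^{-1}
=\frac{\det(1-T\varphi\mid V)}{(1-T)(1-qT)}.
\end{equation}
Here $l\ne p$ is a prime, $V$ is the rational $l$-adic Tate module of
the Jacobian, and $\varphi$ is the $q$-th power Frobenius. We identify
$V$ with $A\otimes_{\Z_l}\Q_l$, where $A$ is the maximal abelian pro-$l$
quotient of $\pi_1(X_{\bar k})$ (see [Milne, \S\S9 and 11]). Thus $A$ is
the largest abelian pro-$l$ quotient of $\bar\fG$ in which all inertia
groups vanish, and $\varphi$ is conjugation by any $g\in\fG$ with
$\chi(g)=q$.

\begin{lemma}\label{strict}
A strictly rigid homomorphism $\sigma$ is proper and inertia-rigid. The
map $\phi:\Sigma_1\to\Sigma_2$ is bijective and preserves the orders of
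residue fields.
\end{lemma}

\begin{proof}
We have
$\fD_{\tph(gx)}=\sigma(g\fD_xg^{-1})=\fD_{\sigma(g)\tph(x)}$. So $\tph$
is equivariant by Lemma~\ref{value}(ii), and $\phi$ is defined. Choose
any $\tau$. By Lemma~\ref{local}(ii), every $e_x$ lies in
$\Lambda^\times$, and $\phi$ preserves the orders of residue fields. Fix
a prime $l\ne p$.

\emph{The fibres of $\phi$ are finite.} Let $\pi\in K_2$ be a
uniformizer at $y\in\Sigma_2$. For $x$ above $\phi^{-1}(y)$ we have
$v_x(\theta[\pi])=e_x$. In particular, $e_x$ depends only on the point
of $\Sigma_1$ below $x$. As $e_x$ is a unit, a function representing
$\theta[\pi]$ in $K_1^\times/(K_1^\times)^l$ has a zero or a pole at
each point of $\phi^{-1}(y)$. So $m_y=\#\phi^{-1}(y)$ is finite.

\emph{The map $\phi$ is surjective.} Suppose $m_y=0$. By
Lemma~\ref{value}(ii), some finite extension $L\subset\tK_2$ of $K_2$
has two places above $y$. The class number of $L$ is finite, so some
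nonconstant $f\in L$ has its divisor supported on these two places. Then
$v_x(\theta[f])=0$ for all $x$. By Lemma~\ref{divisor}(ii), $\theta[f]$
is the class of a function without zeros or poles, and so is torsion.
This is impossible, since $\theta$ is injective and $[f]$ is not
torsion.

\emph{The map $\phi$ is injective.} We now know that the same finite
fields occur as residue fields on $X_1$ and on $X_2$. By Schmidt's
theorem $\#k_1=\#k_2$, and so $\phi$ preserves degrees. As
$\chi_2\circ\sigma=\chi_1$, the group
$\sigma(\bar\fG_1)=\sigma(\fG_1)\cap\bar\fG_2$ is open in $\bar\fG_2$.
Since $\sigma$ also maps inertia groups into inertia groups, it induces
a surjection $V_1\to V_2$ which commutes with $\varphi$. By
\eqref{zeta}, the power series
\[
\prod_{y\in\Sigma_2}(1-T^{\deg y})^{-(m_y-1)}
=\frac{\det(1-T\varphi\mid V_1)}{\det(1-T\varphi\mid V_2)}
\]
is therefore a polynomial. Each factor on the left has constant term $1$
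and nonnegative coefficients, and a factor with $m_y>1$ has infinitely
many nonzero coefficients. Hence $m_y=1$ for all $y$.

\emph{The homomorphism $\sigma$ is inertia-rigid.} Let $x\ne x'$ be
points of $\Sigma_1$, of degrees $d$ and $d'$. For some $h>0$, the
divisor $hd'\phi(x)-hd\,\phi(x')$ is that of a function $f\in K_2$. The
class $\theta[f]$ has valuation $hd'e_x$ at $x$, valuation $-hd\,e_{x'}$
at $x'$, and valuation $0$ elsewhere. Lemma~\ref{divisor}(i) gives
$hdd'(e_x-e_{x'})=0$. So all $e_x$ equal one unit $e$, and after
replacing $\tau$ by $e\tau$ they all equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(i) An isomorphism $\tga$ identifies $\fG_1$, together with its
decomposition groups, with the open subgroup $\Gal(\tK_2/\tga^{-1}K_1)$
of $\fG_2$. So $\sigma$ is rigid.

(ii) Uniqueness is again Lemma~\ref{unique}. Suppose first that $\sigma$
is strictly rigid. Lemma~\ref{strict} and Theorem~\ref{proper} give a
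separable embedding $\tga$ satisfying \eqref{compat}. The corresponding
finite morphism $X_1\to X_2$ induces $\phi$ on closed points. Above an
unramified point there is thus a single point, with the same residue
field, so the degree is $1$. Hence $\tga(K_2)=K_1$, and consequently
$\tga(\tK_2)=\tK_1$.

In general, apply this to a strictly rigid restriction $\fH_1\to\fH_2$.
We obtain an isomorphism $\tga:\tK_2\isom\tK_1$ which satisfies
\eqref{compat} on $\fH_1$. For $g\in\fG_1$, the isomorphism
$g^{-1}\circ\tga\circ\sigma(g)$ satisfies \eqref{compat} on
$g^{-1}\fH_1g$, so it equals $\tga$ by Lemma~\ref{unique}. Thus
\eqref{compat} holds on $\fG_1$. Taking invariants gives
$\tga(K_2)\subset K_1$.
\end{proof}

\begin{remark}
Every isomorphism $\fG_1\isom\fG_2$ is strictly rigid, by the
group-theoretic characterization of decomposition groups ([Uchida2],
[ST2, Proposition 1.5]). Given that characterization, which we have not
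used, Theorem~\ref{rigid} also reproves the birational Isom-forms of
[Uchida2] and [ST1].
\end{remark}

\section{Recovering addition from the fibres of functions}

It remains to prove the statement used in Step 2 of the proof of
Theorem~\ref{proper}. It involves no Galois groups.

\begin{proposition}\label{add}
Let $\iota:\tK_2^\times\to\Omega_1^\times$ be an injective homomorphism,
and put $\iota(0)=0$ and $\iota(\infty)=\infty$. Suppose that there is a
map $\tph:\tS_1\to\tS_2$ such that
\begin{equation}\label{hyp}
\iota(f)(x)=\iota\bigl(f(\tph(x))\bigr)
\qquad(f\in\tK_2^\times,\ x\in\tS_1).
\end{equation}
Then $\iota:\tK_2\to\Omega_1$ is additive.
\end{proposition}

\begin{proof}
By multiplicativity, it suffices to show that $\iota(f+1)=\iota(f)+1$
for all $f\in\tK_2$.

Let $f$ be nonconstant, and put $F=\iota(f)$ and $G=\iota(f+1)$. These
functions are nonconstant, because $\iota$ is injective and the nonzero
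constants are the torsion elements. Let $C$ be the smooth projective
curve over $\bar k_1$ with function field
$\bar k_1(F,G)\subset\Omega_1$. The extension $\Omega_1/\bar k_1(F,G)$
is algebraic, so every closed point of $C$ lies below some $x\in\tS_1$.
By \eqref{hyp} and the injectivity of $\iota$,
\[
F(x)=F(x')\iff f(\tph(x))=f(\tph(x'))\iff G(x)=G(x').
\]
Thus the morphisms $F,G:C\to\mathbb P^1$ have the same fibres.

The morphism $(F,G):C\to\mathbb P^1\times\mathbb P^1$ is birational onto
its image, so it is injective outside a finite set. Its fibres are those
of $F$. Hence almost all fibres of $F$ are single points, that is, $F$
has separable degree $1$. A purely inseparable morphism of smooth
projective curves is bijective. So $F$ is bijective, and therefore so is
$G$.

Write $\dv F=dZ-dP$, where $Z$ and $P$ are the unique zero and pole of
$F$ on $C$. If $x$ lies above $Z$, then $f(\tph(x))=0$ by \eqref{hyp},
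and hence
\[
G(Z)=\iota(1)=1.
\]
If $x$ lies above $P$, then $f(\tph(x))=\infty$, and \eqref{hyp} applied
to $(f+1)/f$ gives
\[
(G/F)(P)=\iota(1)=1.
\]
So $G-1$ vanishes at $Z$ and has a pole of order $d$ at $P$. It has no
other zero or pole, as $G$ is bijective. Therefore
$\dv(G-1)=dZ-dP=\dv F$. The function $(G-1)/F$ is thus constant, and its
value at $P$ is $1$. This proves $G=F+1$.

It follows that $\iota(f+a)=\iota(f)+\iota(a)$ for every nonconstant $f$
and every constant $a$: this is trivial for $a=0$, and otherwise we
apply the above to $f/a$. Consequently
\[
\iota(f)+\iota(a+1)=\iota(f+a+1)=\iota(f+a)+1=\iota(f)+\iota(a)+1,
\]
so that $\iota(a+1)=\iota(a)+1$ for constants as well.
\end{proof}

\end{document}
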